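\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Spherical Whittaker inversion by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the spherical Whittaker inversion theorem, for every
real reductive group, every generic character and every spherical Whittaker
Schwartz function. It uses calculus and the classical theory of spherical
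functions. It does not use the holomorphic continuation of Jacquet integrals,
any previously known estimate for them, or the convergence theorem of
Beuzart-Plessis. These are replaced by one application of the maximum
principle, which compares the Jacquet integral with the Weyl denominator.
\end{abstract}

\section{Introduction}

\subsection*{The theorem}

We use the setting of Wallach \cite{W23}. Let $G$ be the identity component of
a real algebraic subgroup of $GL(n,\R)$ stable under $\theta(g)=(g^T)^{-1}$.
Let $G=NAK$ be an Iwasawa decomposition with $K=G\cap O(n)$, and put
$\bar N=\theta N$. The inner product $\operatorname{tr}(XY^T)$ on $\fg$ gives
inner products on $\fa$ and $\fa^*$; we extend the latter bilinearly to
$\fa^*_{\mathbb C}$. Let $\Pi$ be the set of simple roots and let
$\rho(h)=\frac12\operatorname{tr}(\operatorname{ad}h|_\fn)$.

Fix a generic character $\chi=e^{i\xi}$ of $N$. Thus $\xi:N\to\R$ is a
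homomorphism whose differential $\xi_*$ has nonzero restriction $\xi_\alpha$ to
each simple root space. It vanishes on the other root spaces of $\fn$, which
span $[\fn,\fn]$. The Whittaker Schwartz space
$\cC=\cC(N\backslash G/K;\chi)$ consists of the smooth functions with
$\psi(ngk)=\chi(n)\psi(g)$ such that
\[
\sup_{h\in\fa,\;k\in K}e^{-\rho(h)}(1+|h|)^j\,|(X\psi)(\exp(h)k)|<\infty
\qquad(j\ge0,\ X\in U(\fg)).
\]
Here $U(\fg)$ acts by differentiation on the right.

For $\lambda\in\fa^*_{\mathbb C}$ define $v_\lambda(\bar nak)=a^{\lambda-\rho}$.
If $\Re(\lambda,\alpha)<0$ for all $\alpha\in\Pi$, then Harish-Chandra's
$c$-function and the Jacquet integral \cite{J},
\begin{equation}\label{def}
c(\lambda)=\int_Nv_\lambda(n)\,dn,\qquad
W_\lambda(g)=\int_N\chi(n)^{-1}v_\lambda(ng)\,dn,
\end{equation}
converge absolutely, and $W_\lambda(ngk)=\chi(n)W_\lambda(g)$. The function $c$
is given by an explicit meromorphic formula, recalled in (F1) below. Put
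$\mu(\nu)=|c(i\nu)|^{-2}$ for $\nu\in\fa^*$.

Give $K$ mass one, normalize $dn$ by $c(-\rho)=1$, and put
$dg=e^{-2\rho(h)}dn\,dh\,dk$ for $g=n\exp(h)k$. The quotient measure on
$N\backslash G$ is $e^{-2\rho(h)}dh\,dk$. As in \cite{W23}, $d\nu$ is the
Lebesgue measure on $\fa^*$ for which the spherical inversion formula (F4)
holds. Finally, let $\Sigma$ be the set of indivisible positive roots, and put
\[
d=|\Sigma|,\qquad \sigma=\tfrac12\sum_{\beta\in\Sigma}\beta .
\]
Then $\Sigma\cup-\Sigma$ is a reduced root system with basis $\Pi$, so
$(\sigma,\alpha)=|\alpha|^2/2$ for $\alpha\in\Pi$.

\begin{maintheorem}
For all $\nu\in\fa^*$ and $g\in G$ the limit
$W_{i\nu}(g)=\lim_{\eps\downarrow0}W_{i\nu-\eps\sigma}(g)$ exists, and
\begin{equation}\label{tempered}
|W_{i\nu}(\exp h)|\le C\,(1+|\nu|)^2\,(1+|h|)^d\,e^{\rho(h)}
\qquad(\nu\in\fa^*,\ h\in\fa).
\end{equation}
For $\psi\in\cC$ put
$\widehat\psi(\nu)=\int_{N\backslash G}\psi(g)\overline{W_{i\nu}(g)}\,dg$. Then
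\begin{equation}\label{inversion}
\psi(g)=\int_{\fa^*}\widehat\psi(\nu)\,W_{i\nu}(g)\,\mu(\nu)\,d\nu
\qquad(g\in G),
\end{equation}
and for $\psi_1,\psi_2\in\cC$,
\begin{equation}\label{parseval}
\int_{N\backslash G}\psi_1(g)\overline{\psi_2(g)}\,dg
=\int_{\fa^*}\widehat\psi_1(\nu)\overline{\widehat\psi_2(\nu)}\,\mu(\nu)\,d\nu .
\end{equation}
All these integrals converge absolutely.
\end{maintheorem}

The function written $J_{\chi,i\nu}(\pi_{i\nu}(g)1)$ in \cite{W23} is the value
at $i\nu$ of the holomorphic continuation of $\lambda\mapsto W_\lambda(g)$, so
it equals the limit above. Hence \eqref{inversion} and \eqref{parseval} are
exactly the main results of that paper, Theorem~14 and Corollary~15. The
continuation is needed only for this comparison of notation.

\subsection*{Previous proofs}

The Whittaker Plancherel theorem was announced by Harish-Chandra in 1982
\cite{HC} and treated independently by Wallach \cite{RRG}; see \cite{STS} for
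the Toda lattice. The introduction of \cite{vdB} describes the gaps in the
first two treatments. Wallach gave a corrected proof in \cite{W24}. The
shortest proof I know of the spherical theorem for general $G$ is the one he
extracted from it in \cite{W23}. It rests on:
\begin{enumerate}
\item[(a)] the holomorphic continuation of the Jacquet integral on all smooth
vectors of the principal series \cite[Theorem 4]{W23};
\item[(b)] the theorem of Beuzart-Plessis \cite{BP1}, deduced from the
holomorphic continuation, that $v_{\delta\rho}$ is integrable over $\ker\xi$
for some $\delta>0$;
\item[(c)] a polynomial bound in $\nu$ for the Jacquet integral on smooth
vectors, whose proof by shift operators is deferred to \cite{W24}
\cite[Proposition 7]{W23};
\item[(d)] the tempered growth of Whittaker functions \cite[15.2.5]{RRG};
\item[(e)] spherical inversion on the Harish-Chandra Schwartz space, and a
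lifting of $\cC$ to that space.
\end{enumerate}
The published version \cite{W26} adds results on the range of the transform,
which are not considered here.

Sakellaridis and Venkatesh \cite[\S6.3]{SV} gave a short reduction of the
Whittaker Plancherel formula to the Plancherel formula of the group.
Beuzart-Plessis \cite[\S2.14]{BP2} extended it to quasi-split real groups. That
reduction also needs a convergence theorem of type (b), and it expresses the
answer through regularized integrals of matrix coefficients. Van den Ban
\cite{vdB} proved uniformly tempered estimates, in much greater generality than
\eqref{tempered}, from a functional equation of Bernstein--Sato type. For
$GL(n,\R)$ there are proofs of unitarity from explicit integral formulas
\cite{Ko,DKM}.

\subsection*{What is new}

The inversion theorem is known; the contribution is its proof. We use none of
(a)--(d). Of (e) we use only spherical inversion for compactly supported
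functions. The only vector that occurs is the spherical one, and the only
differential equation is that of the Casimir operator.

The new step is Lemma~\ref{max}. The trivial bound for $W_{-\eps\sigma}$ is of
size $c(-\eps\sigma)$, which has a pole of order $d$ at $\eps=0$. The Weyl
denominator $\prod_{\beta\in\Sigma}(1-e^{\eps\beta})$ has a zero of order $d$
there, and a truncation of it is a supersolution of the Toda equation. The
maximum principle lets the zero cancel the pole. After that, two integrations
by parts give \eqref{tempered}, and Fubini's theorem gives \eqref{inversion}.

Three ideas are borrowed. The comparison function is suggested by probability:
the normalized Whittaker function is a survival probability for Brownian motion
with drift \cite{BO}, and the probability of staying in a Weyl chamber is an
alternating sum over the Weyl group \cite{BBO}. The use of dilations of $N$ to
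gain decay in $\xi$ follows the regularized integrals of \cite{BP1,BP2}.
Deforming $\nu$ while varying the character $e^{is\xi}$ is the method of
\cite[\S5]{W23}. No result of these papers is used.

\section{Classical facts}

We quote four facts about spherical functions from Helgason's book \cite{He}.
None of them involves $\chi$. They are stated there for semisimple groups. The
reductive case follows because $G/K$ is the product of a symmetric space of
noncompact type and a Euclidean space. Let
$\varphi_\nu(g)=\int_Kv_{i\nu}(kg)\,dk$, so that $|\varphi_\nu|\le1$.

\begin{enumerate}
\item[(F1)] (Gindikin--Karpelevich; \cite[IV, 6.14 and 7.2]{He}.) With
$z_\beta=-(\lambda,\beta)/(\beta,\beta)$ and root multiplicities $m_\beta$,
\[
c(\lambda)=\text{const}\cdot\prod_{\beta\in\Sigma}
\frac{2^{-z_\beta}\,\Gamma(z_\beta)}
{\Gamma\bigl(\frac{m_\beta}4+\frac{1+z_\beta}2\bigr)\,
 \Gamma\bigl(\frac{m_\beta}4+\frac{m_{2\beta}+z_\beta}2\bigr)} .
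\]
Hence $c(-\eps\sigma)\le C_0\eps^{-d}$ for $0<\eps\le1$, and $\mu$ has
polynomial growth.
\item[(F2)] (\cite[IV, 6.6]{He}.) $v_{-\eps\sigma}(n)\le v_0(n)$ for $n\in N$
and $\eps\ge0$.
\item[(F3)] (\cite[IV, 4.4 and I, 5.20]{He}.) For $x,y\in G$,
$\ \varphi_\nu(y^{-1}x)=\int_Nv_{i\nu}(nx)\overline{v_{i\nu}(ny)}\,dn$.
\item[(F4)] (Spherical inversion; \cite[IV, 7.1 and 7.5]{He}.) If
$f\in C_c^\infty(K\backslash G/K)$, then
$\tilde f(\nu)=\int_Gf\,\overline{\varphi_\nu}\,dg$ is rapidly decreasing and
$f(g)=\int_{\fa^*}\tilde f(\nu)\varphi_\nu(g)\mu(\nu)\,d\nu$.
\end{enumerate}

If $N=\{1\}$ the theorem is Euclidean Fourier inversion, so assume
$N\ne\{1\}$. Writing $k(\bar nak)=k$, we have directly from the definition
\begin{equation}\label{cocycle}
v_\lambda(gx)=v_\lambda(g)\,v_\lambda(k(g)x).
\end{equation}
So every derivative of $v_\lambda(ng)$ in $g$ is $O(|v_\lambda(n)|)$, locally
uniformly in $g$, and we may differentiate \eqref{def} under the integral sign.
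By \eqref{cocycle} and (F2), there is also a locally bounded function
$g\mapsto C_g$ with
\begin{equation}\label{dom}
|v_{i\nu-\eps\sigma}(ng)|\le C_g\,v_0(n)
\qquad(n\in N,\ \nu\in\fa^*,\ 0\le\eps\le1).
\end{equation}

Choose $h_0\in\fa$ with $\alpha(h_0)=1$ for all $\alpha\in\Pi$. For $s>0$ put
$a_s=\exp((\log s)h_0)$, so that $\xi(a_sna_s^{-1})=s\,\xi(n)$. The
substitution $n\mapsto ana^{-1}$ in \eqref{def} gives, for $a\in A$,
\begin{equation}\label{conj}
W_\lambda(ag)=a^{\lambda+\rho}\int_N\chi(ana^{-1})^{-1}v_\lambda(ng)\,dn .
\end{equation}
For real $s$ put $W^s_\lambda(g)=\int_Ne^{-is\xi(n)}v_\lambda(ng)\,dn$. Then
\begin{equation}\label{scale}
W_\lambda^s(g)=a_s^{-\lambda-\rho}\,W_\lambda(a_sg)\qquad(s>0).
\end{equation}

We next recall the Toda equation. Let $\Omega$ be the Casimir operator of the
form $\operatorname{tr}(XY)$ and let $\Delta$ be the Laplacian of $\fa$. Put
\[
V(h)=2\sum_{\alpha\in\Pi}|\xi_\alpha|^2e^{2\alpha(h)},\qquad L=\Delta-V,\qquad
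F^\flat(h)=e^{-\rho(h)}F(\exp h).
\]

\begin{lemma}\label{toda}
If $F$ is smooth and $F(ngk)=\chi(n)F(g)$, then
$((\Omega+|\rho|^2)F)^\flat=LF^\flat$. In the domain of convergence of
\eqref{def}, $LW_\lambda^\flat=(\lambda,\lambda)W_\lambda^\flat$.
\end{lemma}

\begin{proof}
Let $X_j$ be an orthonormal basis of $\fn$ made of root vectors, with roots
$\beta_j$. Let $h_\gamma\in\fa$ be the vector dual to $\gamma\in\fa^*$. Then
$[X_j,\theta X_j]=-h_{\beta_j}$ and $X_j+\theta X_j\in\fk$. So, modulo
$U(\fg)\fk$,
\[
\Omega\equiv\Delta-\sum_j\bigl(X_j\,\theta X_j+\theta X_j\,X_j\bigr)
\equiv\Delta-2h_\rho+2\sum_jX_j^2 .
\]
Now $(X_j^2F)(\exp h)=-\xi_*(X_j)^2e^{2\beta_j(h)}F(\exp h)$, and
$e^{-\rho}(\Delta-2h_\rho+|\rho|^2)e^{\rho}=\Delta$. This gives the first
assertion. The same computation for $\bar N$ and its trivial character gives
$(\Omega+|\rho|^2)v_\lambda=(\lambda,\lambda)v_\lambda$. Differentiating
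\eqref{def} gives the second assertion.
\end{proof}

\section{The maximum principle}

Put $w_\eps(h)=e^{\eps\sigma(h)}W^\flat_{-\eps\sigma}(h)$.

\begin{lemma}\label{max}
There is a constant $C$ such that $|w_\eps(h)|\le C(1+|h|)^d$ for all
$h\in\fa$ and $0<\eps\le1$.
\end{lemma}

\begin{proof}
Let $D=\Delta-2\eps\partial_\sigma$, where $\partial_\sigma$ is the derivative
along $h_\sigma$. By Lemma~\ref{toda}, \eqref{conj} and (F1),
\begin{equation}\label{start}
Dw_\eps=Vw_\eps,\qquad |w_\eps|\le c(-\eps\sigma)\le C_0\eps^{-d}.
\end{equation}
For $\gamma\in\fa^*$ we have
\begin{equation}\label{symbol}
De^\gamma=\bigl(|\gamma-\eps\sigma|^2-|\eps\sigma|^2\bigr)e^\gamma .
\end{equation}
Weyl's denominator formula expresses $\prod_{\beta\in\Sigma}(1-e^{\eps\beta})$
as the sum $\sum_\omega\det(\omega)\,e^{\eps(\sigma-\omega\sigma)}$ over the
Weyl group. By \eqref{symbol}, $D$ annihilates this function and its
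translates.

\smallskip\noindent\emph{A supersolution.}
Fix a smooth $\tau:\R\to[1,\infty)$ with $\tau(t)=1$ for $t\le0$ and
$\tau(t)=t$ for $t\ge2$. For a number $R\ge0$ to be chosen, put
\[
q(t)=\frac{1-e^{-\eps\tau(t)}}{\eps},\qquad
P(h)=\prod_{\beta\in\Sigma}q\bigl(\beta(Rh_0-h)\bigr).
\]
We have $e^{-\eps\tau}\le q\le\tau$, $q'=\tau'e^{-\eps\tau}$ and
$q''=(\tau''-\eps\tau'^2)e^{-\eps\tau}$. So $q'/q$ and $q''/q$ are bounded
independently of $\eps$. By the product rule, $|DP|\le C_1P$ with $C_1$
independent of $\eps$ and $R$.

Because $\chi$ is generic, we can fix $R$, independent of $\eps$, such that
$V(h)\ge C_1$ whenever $\alpha(h)\ge R-2$ for some $\alpha\in\Pi$. On the
remaining open set all $\beta(Rh_0-h)$ exceed $2$. There $P$ is a translate of
$\eps^{-d}\prod_\beta(1-e^{\eps\beta})$, so $DP=0$. Thus
\[
DP\le VP\quad\text{on all of }\fa .
\]
On the set $Z=\{h:\alpha(h)\le-2/\eps\text{ for all }\alpha\in\Pi\}$ every
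factor of $P$ is at least $(1-e^{-2})/\eps>1/(2\eps)$. So \eqref{start} gives
$|w_\eps|\le2^dC_0P$ on $Z$. We show that this inequality holds everywhere.

\smallskip\noindent\emph{A barrier at infinity.}
At $\gamma=\eps\alpha/2$ with $\alpha\in\Pi$, the factor in \eqref{symbol} is
$-\eps^2|\alpha|^2/4<0$. So, if $(x_j)$ is a basis of $\fa^*$ and
$\delta=\delta(\eps)>0$ is small, the positive function
\[
Q=\sum_{\alpha\in\Pi}\sum_je^{\eps\alpha/2}\cosh(\delta x_j)
\]
satisfies $DQ\le0$. Outside $Z$ we have $Q\ge e^{-1}\sum_j\cosh(\delta x_j)$,
which tends to infinity with $|h|$.

\smallskip\noindent\emph{Comparison.}
For $\zeta\in\mathbb C$ with $|\zeta|=1$ and $\eta>0$, let
\[
F=\Re(\zeta w_\eps)-2^dC_0P-\eta Q .
\]
Then $DF\ge VF$. Also $F<0$ on $Z$, and, since $w_\eps$ is bounded, $F<0$
outside a compact set. If $F$ were positive somewhere, it would have a positive
maximum. At that point $0\ge\Delta F=DF\ge VF>0$, which is impossible. So
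$F\le0$. Letting $\eta\to0$ and varying $\zeta$, we get
$|w_\eps|\le2^dC_0P$. Finally $q\le\tau$ gives $P(h)\le C(1+|h|)^d$ with $C$
independent of $\eps$.
\end{proof}

\begin{lemma}\label{conv}
We have
\[
\int_N\frac{v_0(n\exp h)}{1+\xi(n)^2}\,dn\le C(1+|h|)^de^{\rho(h)},\qquad
\int_N\!\int_N\frac{v_0(n)\,v_0(n')}{1+(\xi(n)-\xi(n'))^2}\,dn\,dn'<\infty .
\]
\end{lemma}

\begin{proof}
Let $\lambda=-\eps\sigma$ with $0<\eps\le1$. Since $v_\lambda$ is real,
$W^{-s}_\lambda=\overline{W^s_\lambda}$. By \eqref{scale} and
Lemma~\ref{max}, for $s\ne0$,
\[
|W_\lambda^s(\exp h)|
=e^{(\rho+\lambda)(h)}\,\bigl|w_\eps\bigl(h+(\log|s|)h_0\bigr)\bigr|
\le Ce^{(\rho+\lambda)(h)}(1+|h|)^d\bigl(1+\bigl|\log|s|\bigr|\bigr)^d .
\]
Replace $v_0$ by $v_\lambda$ in the two integrals of the lemma. Since
$(1+t^2)^{-1}=\frac12\int_\R e^{-|s|}e^{-ist}ds$, they become
\[
\frac12\int_\R e^{-|s|}\,W_\lambda^s(\exp h)\,ds
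\qquad\text{and}\qquad
\frac12\int_\R e^{-|s|}\,|W_\lambda^s(1)|^2\,ds .
\]
These are at most $Ce^{(\rho+\lambda)(h)}(1+|h|)^d$ and $C$ respectively, with
$C$ independent of $\eps$. Let $\eps\to0$ and apply Fatou's lemma.
\end{proof}

\section{The Jacquet integral on the unitary axis}

\begin{proposition}\label{axis}
The function $(\eps,\nu,g)\mapsto W_{i\nu-\eps\sigma}(g)$ extends continuously
to $[0,1]\times\fa^*\times G$, and its values at $\eps=0$ satisfy
\eqref{tempered}.
\end{proposition}

\begin{proof}
Let $\delta_t(g)=\exp(th_0)\,g\exp(-th_0)$. For functions on $N$ put
$EF=\frac{\partial}{\partial t}F\circ\delta_t\big|_{t=0}$. On $N$ the map
$\delta_t$ has Jacobian $e^{mt}$, where $m=2\rho(h_0)$. If $F$ is smooth and
$F,EF\in L^1(N)$, then integrating
$F\circ\delta_1-F=\int_0^1(EF)\circ\delta_t\,dt$ over $N$ gives
$\int_N(E+m)F\,dn=0$.

Put $r=(1-i\xi)^{-1}$ and $Tu=(1-m-E)(ru)$. Since $E\xi=\xi$, we have
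\[
Er=r^2-r,\qquad (E+m)(e^{-i\xi}ru)=e^{-i\xi}(u-Tu).
\]
As $|r|\le1$, it follows that $\int_Ne^{-i\xi}u=\int_Ne^{-i\xi}\,Tu$ for smooth
$u$ with $u,Eu\in L^1(N)$. The formula for $Er$ also shows that
$T^2=r^2\sum_{j=0}^2p_j(r)E^j$ for fixed polynomials $p_j$.

Take $u(n)=v_\lambda(n\exp h)$, with $\lambda=i\nu-\eps\sigma$ and
$0<\eps\le1$. By \eqref{cocycle},
\[
u(\delta_tn)=u(n)\,v_\lambda(\delta_tk),\qquad k=k(n\exp h).
\]
Differentiating at $t=0$, we see that $E^ju/u$ is a polynomial in $\lambda$ of
degree at most $j$ whose coefficients are continuous functions of $k\in K$. In
particular every $E^ju$ is integrable, so we may apply $T$ twice. The result is
\begin{equation}\label{reg}
W_\lambda(\exp h)=\int_Ne^{-i\xi(n)}\,p(\lambda,n,h)\,
\frac{v_\lambda(n\exp h)}{(1-i\xi(n))^2}\,dn ,
\end{equation}
where $p$ is continuous on $\fa^*_{\mathbb C}\times N\times\fa$ and
$|p|\le C(1+|\lambda|)^2$.

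By \eqref{dom}, for $0\le\eps\le1$ and $(\nu,h)$ in a compact set, the
integrand is dominated by a multiple of $v_0/(1+\xi^2)$. This is integrable by
Lemma~\ref{conv}. So the right side of \eqref{reg} is continuous in
$(\eps,\nu,h)$ up to $\eps=0$. At $\eps=0$ the first bound of
Lemma~\ref{conv} gives \eqref{tempered}. The rule
$W_\lambda(ngk)=\chi(n)W_\lambda(g)$ extends the continuity from $A$ to $G$.
\end{proof}

We now use \eqref{scale} to define $W^s_{i\nu}$ for $s>0$.

\begin{proposition}\label{kernel}
For $f\in C_c^\infty(K\backslash G/K)$ and $x,y\in G$,
\begin{equation}\label{kern}
\int_N\chi(n)^{-1}f(y^{-1}nx)\,dn
=\int_{\fa^*}\tilde f(\nu)\,W_{i\nu}(x)\overline{W_{i\nu}(y)}\,\mu(\nu)\,d\nu .
\end{equation}
\end{proposition}

\begin{proof}
Let $b\in C_c^\infty(0,\infty)$ and $B(t)=\int b(s)e^{-ist}ds$, so that
$|B(t)|\le C/(1+t^2)$. For $\lambda=i\nu-\eps\sigma$ with $\eps>0$, Fubini's
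theorem gives
\[
\int b(s)\,W^s_\lambda(x)\overline{W^s_\lambda(y)}\,ds
=\int_N\!\int_NB\bigl(\xi(n)-\xi(n')\bigr)\,
v_\lambda(nx)\overline{v_\lambda(n'y)}\,dn\,dn' .
\]
By \eqref{dom} and the second bound of Lemma~\ref{conv}, the integrand on the
right has an integrable majorant independent of $\nu$ and of $\eps\in[0,1]$.
Let $\eps\to0$, using Proposition~\ref{axis} on the left. Then replace $n$ by
$n'n$ and apply (F3):
\[
\int b(s)\,W^s_{i\nu}(x)\overline{W^s_{i\nu}(y)}\,ds
=\int_NB(\xi(n))\,\varphi_\nu(y^{-1}nx)\,dn .
\]
Integrate this against $\tilde f(\nu)\mu(\nu)\,d\nu$. Fubini's theorem applies
on the left by \eqref{tempered}, and on the right because the majorant is
independent of $\nu$. With (F4) we obtain
\[
\int b(s)\Bigl[\int_{\fa^*}\tilde f(\nu)W^s_{i\nu}(x)
\overline{W^s_{i\nu}(y)}\mu(\nu)\,d\nu\Bigr]ds
=\int b(s)\Bigl[\int_Ne^{-is\xi(n)}f(y^{-1}nx)\,dn\Bigr]ds .
\]
Both brackets are continuous in $s>0$: the first by Proposition~\ref{axis}, the
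second because $f$ has compact support. Since $b$ is arbitrary, they are equal.
Take $s=1$.
\end{proof}

\section{Proof of the theorem}

Proposition~\ref{axis} gives the limit and the bound \eqref{tempered}. Let
$\psi\in\cC$ and $u=\psi^\flat$. By the definition of $\cC$, $u$ lies in the
Euclidean Schwartz space $\mathcal S(\fa)$. Since $\Omega$ preserves $\cC$,
Lemma~\ref{toda} shows that
\begin{equation}\label{class}
L^ju\in\mathcal S(\fa)\qquad\text{for all }j\ge0 .
\end{equation}

\emph{Decay of $\widehat\psi$.} By \eqref{tempered}, the integral
$\widehat\psi(\nu)=\int_\fa u\,\overline{W^\flat_{i\nu}}\,dh$ converges
absolutely and is $O((1+|\nu|)^2)$. By Lemma~\ref{toda} and
Proposition~\ref{axis}, $LW_{i\nu}^\flat=-|\nu|^2W_{i\nu}^\flat$ in the sense
of distributions. Test the complex conjugate of this equation against
$\kappa_tu$, where $\kappa_t(h)=\kappa(th)$ and $\kappa\in C_c^\infty(\fa)$
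equals $1$ near $0$. We have
$L(\kappa_tu)=\kappa_tLu+2\nabla\kappa_t\cdot\nabla u+u\Delta\kappa_t$, so
dominated convergence lets $t\to0$. Repeating this with $Lu,L^2u,\dots$ gives
\[
(-|\nu|^2)^j\,\widehat\psi(\nu)
=\int_\fa(L^ju)\,\overline{W_{i\nu}^\flat}\,dh=O\bigl((1+|\nu|)^2\bigr).
\]
So $\widehat\psi$ is rapidly decreasing, and the integral in \eqref{inversion}
converges absolutely.

\emph{Inversion.} Multiply \eqref{kern} by $\psi(y)$ and integrate over
$y\in N\backslash G$. The left side unfolds, because
$\chi(n)^{-1}\psi(y)=\psi(n^{-1}y)$ and $f$ has compact support. On the right,
Fubini's theorem applies by \eqref{tempered}. We get
\[
\int_G\psi(y)f(y^{-1}x)\,dy
=\int_{\fa^*}\tilde f(\nu)\,\widehat\psi(\nu)\,W_{i\nu}(x)\,\mu(\nu)\,d\nu .
\]
Let $f$ run through a sequence of nonnegative functions of integral one whose
supports shrink to $K$. The left side tends to $\psi(x)$. Also
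$|\tilde f|\le1$ and $\tilde f\to1$ pointwise. Dominated convergence gives
\eqref{inversion}.

Finally, multiply \eqref{inversion} for $\psi_1$ by $\overline{\psi_2}$ and
integrate over $N\backslash G$. By \eqref{tempered} and Fubini's theorem this
gives \eqref{parseval}. \qed

\begin{remark}
The operator $-\frac12L$ is the Hamiltonian of the generalized non-periodic
quantum Toda lattice. The only decay property of $\psi$ used above was
\eqref{class}. Hence every $u$ satisfying \eqref{class} has the eigenfunction
expansion
\[
u(h)=\int_{\fa^*}\Bigl(\int_\fa u(h')\,\overline{W_{i\nu}^\flat(h')}\,dh'\Bigr)
W_{i\nu}^\flat(h)\,\mu(\nu)\,d\nu ,
\]
and Parseval's identity holds for such functions. The space $\mathcal T(\fa)$
of \cite{W23} is contained in $\mathcal S(\fa)$ and is stable under $L$. So
this includes the Toda form of the theorem, \cite[Theorem 17]{W23}.
\end{remark}

\begin{thebibliography}{99}\small

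\bibitem{vdB} E.~P. van den Ban, \emph{Uniform temperedness of Whittaker
integrals for a real reductive group}, arXiv:2304.11044.

\bibitem{BO} F. Baudoin and N. O'Connell, \emph{Exponential functionals of
Brownian motion and class-one Whittaker functions}, Ann. Inst. H. Poincar\'e
Probab. Statist. 47 (2011); arXiv:0809.2506.

\bibitem{BP1} R. Beuzart-Plessis, \emph{A local trace formula for the
Gan--Gross--Prasad conjecture for unitary groups: the Archimedean case},
Ast\'erisque 418 (2020).

\bibitem{BP2} R. Beuzart-Plessis, \emph{Plancherel formula for
$GL_n(F)\backslash GL_n(E)$ and applications to the Ichino--Ikeda and formal
degree conjectures for unitary groups}, Invent. Math. 225 (2021);
arXiv:1812.00047.

\bibitem{BBO} P. Biane, P. Bougerol and N. O'Connell, \emph{Littelmann paths
and Brownian paths}, Duke Math. J. 130 (2005); arXiv:math/0403171.

\bibitem{DKM} S.~\'E. Derkachov, K.~K. Kozlowski and A.~N. Manashov,
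\emph{Completeness of SoV representation for $SL(2,\R)$ spin chains},
arXiv:2102.13570.

\bibitem{HC} Harish-Chandra, \emph{Collected Papers V (Posthumous)}, Springer,
2018, 141--307.

\bibitem{He} S. Helgason, \emph{Groups and Geometric Analysis}, Academic Press,
1984.

\bibitem{J} H. Jacquet, \emph{Fonctions de Whittaker associ\'ees aux groupes de
Chevalley}, Bull. Soc. Math. France 95 (1967), 243--309.

\bibitem{Ko} K.~K. Kozlowski, \emph{Unitarity of the SoV transform for the Toda
chain}, arXiv:1306.4967.

\bibitem{SV} Y. Sakellaridis and A. Venkatesh, \emph{Periods and harmonic
analysis on spherical varieties}, Ast\'erisque 396 (2017); arXiv:1203.0039.

\bibitem{STS} M.~A. Semenov-Tian-Shansky, \emph{Quantization of open Toda
lattices}, in Dynamical Systems VII, Encyclopaedia Math. Sci. 16, Springer,
1994, 226--259.

\bibitem{RRG} N.~R. Wallach, \emph{Real Reductive Groups II}, Academic Press,
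1992.

\bibitem{W23} N.~R. Wallach, \emph{The spherical Whittaker Inversion Theorem
and the quantum non-periodic Toda Lattice}, arXiv:2303.11256 (2023).

\bibitem{W24} N.~R. Wallach, \emph{The Whittaker Plancherel theorem}, Japan. J.
Math. 19 (2024), 1--65.

\bibitem{W26} N.~R. Wallach, \emph{The spherical Whittaker Plancherel Theorem
and the quantum non-periodic Toda Lattice}, J. Lie Theory 36 (2026), 307--338.

\end{thebibliography}
\end{document}
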